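\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[french,british]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\so}{\mathscr{O}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ovx}{\overline{X}}
\newcommand{\ovz}{\overline{Z}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\rig}{\mathrm{rig}}
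\newcommand{\cris}{\mathrm{cr}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\hk}{\mathrm{HK}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fil}{\operatorname{Fil}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\uu}{\llbracket u\rrbracket}

\begin{document}
\selectlanguage{british}
\title{Rigid and crystalline syntomic cohomology compared through a global toric embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Ertl and Yamada that rigid and crystalline syntomic cohomology agree, with their cup products, for proper strictly semistable log schemes with boundary. Such a scheme, projective or not, embeds into a smooth and possibly non-separated toric scheme with a Frobenius lift. The same toric scheme contains all the projective bundles in Gro\ss e-Kl\"onne's Hyodo--Kato map. The comparison then reduces to one commutative diagram of de Rham complexes.
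\end{abstract}
\selectlanguage{french}
\begin{abstract}
\noindent
Nous donnons une preuve courte du th\'eor\`eme d'Ertl et Yamada qui identifie les cohomologies syntomiques rigide et cristalline d'un sch\'ema logarithmique \`a bord, propre et strictement semistable. Elle repose sur un plongement global dans un sch\'ema torique lisse, non n\'ecessairement s\'epar\'e, muni d'un rel\`evement de Frobenius.
\end{abstract}
\selectlanguage{british}

\noindent\textit{Key Words}: Syntomic cohomology, Hyodo--Kato map, toric embeddings.\\
\textit{Mathematics Subject Classification}: 14F30, 14G22, 14M25.

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

This article gives a short proof of the theorem of Ertl and Yamada \cite[Thm.~4.1]{EY} which identifies the rigid and the crystalline syntomic cohomology of a proper strictly semistable log scheme with boundary $(X,\ovx)$.

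Both syntomic complexes are built from a Hyodo--Kato complex, the filtered de Rham complex of the generic fibre, and a Hyodo--Kato map. The theories differ most in the last ingredient. The crystalline map \cite{HK} comes from a Frobenius-equivariant section over a divided power disc. The rigid map \cite{GK05} comes from a simplicial log scheme with boundary, made of projective bundles over the strata of the special fibre.

The proof in \cite{EY} identifies the two maps on Frobenius eigenspaces. It works with local embeddings, and this has a cost. A Frobenius on the cohomology of the projective bundles requires a compactified base, products of log schemes with boundary, and a vanishing theorem proved by resolution of singularities. The passage from rigid to crystalline cohomology uses two spectral sequences, Berthelot's comparison theorem and Shiho's log convergent site \cite{Sh}. The monodromy operators are compared through de Rham--Witt complexes. In their later article \cite{EY2}, Ertl and Yamada construct a more direct rigid Hyodo--Kato map from non-adic weak formal schemes and compare it with both older maps, again by way of log convergent cohomology. Another approach to Hyodo--Kato theory uses rigid analytic motives \cite{BGV}.

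Our observation is that one global embedding suffices, if the ambient scheme may be non-separated. We embed $\ovx$, together with all of Gro\ss e-Kl\"onne's bundles, into a smooth toric scheme $\ovz$. Raising the coordinates to the $p$-th power gives Frobenius on all the complexes that need one. The simplicial log scheme can be replaced by one closed subscheme $P\subset\ovz$. Overconvergence on the tube of the special fibre is automatic, and the comparison map is the expansion of an analytic function in divided powers. None of the tools listed in the previous paragraph is needed, and neither is Gro\ss e-Kl\"onne's isomorphism theorem \cite[Thm.~3.1]{GK05}. From \cite{EY} we use only the definitions, and we prove that the arrows inverted in the rigid Hyodo--Kato map are quasi-isomorphisms.

Embeddings into non-separated toric varieties go back to W\l odarczyk \cite{Wl}. The construction we adapt is that of Hausen \cite{Ha} and Brenner--Schr\"oer \cite{BS}; see also \cite{Za}. Global embeddings with Frobenius are classical for quasi-projective schemes, but we know of no earlier use of non-separated ones in Hyodo--Kato theory. The idea of matching the two Hyodo--Kato maps by Frobenius is that of \cite{EY}, and the agreement of the maps themselves is known from \cite[\S6]{EY2}. Other borrowed arguments are credited where they occur.

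\subsection*{Overview of the paper}

Section~\ref{sec:complexes} constructs the embedding and writes down the complexes in terms of it. Section~\ref{sec:HK} describes the rigid Hyodo--Kato map by means of $P$, and the crystalline one by a uniqueness property. Section~\ref{sec:syn} recalls the syntomic complexes. The comparison theorem is stated and proved in Section~\ref{sec:comp}.

\subsection*{Notation and conventions}

Let $\so_K$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ of characteristic $0$, and perfect residue field $k$ of characteristic $p$. Put $W=W(k)$, $F=W[1/p]$ and $e=[K:F]$. Write $\sigma$ for the Frobenius of $W$, extended by $t\mapsto t^p$. We give $W[t]$ the log structure generated by $t$. Its weak completion is $\ct$, and its specializations at $t=0$ and $t=\pi$ are $W^0$ and $\so_K^\pi$. The $p$-adic completion of $W[t,t^{ie}/i!]_{i\geqslant1}$ is denoted by $R$.

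Throughout, $\ovx$ is proper over $\so_K$ and Zariski locally smooth over
\[\so_K[x_1,\dots,x_n]/(x_1\cdots x_m-\pi),\]
with $X$ the locus $x_{m+1}\cdots x_n\neq0$ and the log structure generated by the $x_i$. Let $Y$ and $X_0$ be the special fibres of $\ovx$ and $X$. Let $(E_j)_{j\in\Sigma}$ be the irreducible components of the divisor $Y\cup(\ovx\setminus X)$, and let $\Upsilon\subset\Sigma$ index those of $Y$. We write $s_j$ for the canonical section of $\co(E_j)$, and $M_J=\bigcap_{j\in J}E_j$ for $\emptyset\neq J\subset\Upsilon$.

For a $W$-scheme $V$ of finite type, $V_\Q$ is the dagger generic fibre of its weak completion. It is glued from the affinoids $U_\Q$ for $U\subset V$ affine open, so $V$ need not be separated. The tube of a subscheme $C$ of the special fibre is $\tube{C}_V$. A coherent sheaf $\cf$ on $V$ induces a sheaf on $V_\Q$, again written $\cf$, and a sheaf $\widehat\cf$ on the associated rigid space. Radii lie in $|p|^\Q$.

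We work in derived $\infty$-categories and write $[A\to B]$ for the homotopy fibre. Algebra means commutative algebra. The functor $\RG$ takes sheaves of commutative dg algebras to algebras, compatibly with endomorphisms and derivations; Godement resolutions and Thom--Sullivan cochains give strict models.

\section{Logarithmic complexes from a global embedding}\label{sec:complexes}

We begin with two lemmas on dagger spaces. We then construct the embedding and use it to compute the rigid and the crystalline complexes.

\subsection{Preliminaries}

We use the following standard facts.
\begin{itemize}
\item[(F1)] A dagger space and its rigid space have the same Grothendieck topology. Coherent sheaves are acyclic on dagger affinoids \cite[2.6, 2.16, 2.19]{GK00}. They are also acyclic on quasi-Stein rigid spaces \cite{Ki}, such as rigid tubes of closed subschemes of affine schemes.
\item[(F2)] If $V_1\to V_2$ is \'etale and a $k$-scheme $C$ is compatibly embedded as a closed subscheme in both, then $\tube{C}_{V_1}\cong\tube{C}_{V_2}$ as dagger spaces \cite[proof of Lem.~1.2]{GK05}.
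\item[(F3)] Log rigid cohomology, with or without boundary, is the log de Rham cohomology of the tube in any smooth embedding of the relevant kind \cite[\S1]{GK05}. Log crystalline cohomology is that of the completed divided power envelope in any log smooth embedding \cite[Thm.~6.4]{Ka}. Maps of embeddings compute pull-back and base change. Independence of the embedding is the Poincar\'e lemma, for open polydiscs and for divided power polynomial algebras respectively. It is local and does not involve separatedness.
\item[(F4)] The total cohomology of $\RG_\cris(Y/W^0)_\Q$ is finite-dimensional over $F$, and Frobenius is bijective on it \cite[3.2]{HK}.
\end{itemize}
The Berkovich space of $V_\Q$ is a compact Hausdorff space, covered by the compact sets attached to the $U_\Q$. Tubes of closed subschemes are open in it. We may compute their cohomology after taking the derived direct image to this topological space.

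\begin{lemma}\label{lem:euler}
Let $U$ be a dagger affinoid and $A$ the dagger disc $|x|\leqslant\rho$ or circle $|x|=\rho$. Let $\Omega=\co(U\times A)\otimes_{\co(U)}\Omega_0$ be a complex of logarithmic forms, where the subcomplex $\Omega_0$ is finite free over $\co(U)$. Suppose that contraction $\iota$ with a logarithmic vector field preserves $\Omega_0$, and that $d\iota+\iota d=n$ on the subcomplex $x^n\Omega_0$ for every $n$. Then the inclusion $\Omega_0\to\Omega$ and the constant term map $\Omega\to\Omega_0$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The map $\sum x^n\alpha_n\mapsto\sum_{n\neq0}n^{-1}x^n\iota\alpha_n$ preserves overconvergence, because $|1/n|$ grows at most polynomially. It is a homotopy between the identity and the constant term map.
\end{proof}

The next lemma is a variant of \cite[Thm.~3.2]{GK00}. Since $V$ may be non-separated we give a direct proof, by a valuative argument of the kind used in \cite{Te}.

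\begin{lemma}\label{lem:oc}
Let $V$ be a $W$-scheme of finite type with affine diagonal, and $C$ a closed subscheme of its special fibre which is proper over $k$. For every coherent sheaf $\cf$ on $V$, the map $\RG(\tube{C}_V,\cf)\to\RG(\tube{C}_V,\widehat\cf)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Fix a finite affine open cover of $V$. Let $z$ be a Berkovich point of the tube and $y\in C$ its specialization. Let $U_1,\dots,U_n$ be the members of the cover which contain $y$, and $U$ their intersection. We view $z$ as a point of the analytification $U_F^\an$. Choose finitely many generators of each $W$-algebra $\co(U_i\cap U_j)$, and let $A_{ij}\subset U_F^\an$ be the locus where they have absolute value $\leqslant1$. Thus $A_{ij}=U_F^\an\cap(U_i\cap U_j)_\Q$. Put $A_i=A_{ii}$. We claim that near $z$
\[A_i\cap A_j=A_{ij}\qquad\text{and}\qquad A_1\cup\dots\cup A_n=U_F^\an.\]

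As $C$ is separated, each generator of $\co(U_i\cap U_j)$ has the form $\sum f_lf'_l+h$ with $f_l\in\co(U_i)$, $f'_l\in\co(U_j)$ and $h$ in the ideal of $C$. We have $|h|<1$ near $z$, which gives the first equality.

For the second, pick a generator $f_i$ of each $\co(U_i)$. We must show that the locus where all $|f_i|>1$ misses a neighbourhood of $z$. This is clear if some $f_i(y)$ is zero, so assume that none is. As $C$ is proper, every valuation ring of $k(y)$ over $k$ has a centre on $\overline{\{y\}}$. The centre lies in one of $U_1,\dots,U_n$, so the ring contains some $f_i(y)$. By Chevalley's extension theorem, the elements $f_i(y)^{-1}$ therefore generate the unit ideal of $k[f_1(y)^{-1},\dots,f_n(y)^{-1}]$. Hence there is a polynomial $q$ over $W$ without constant term such that $|1-q(f_1^{-1},\dots,f_n^{-1})|<1$ at $z$, and so near $z$. This inequality fails wherever all $|f_i|>1$. The claim follows.

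Consequently a small dagger affinoid neighbourhood $O$ of $z$ in $U_F^\an$ is glued from the $O\cap A_i$ along the $O\cap A_{ij}$, exactly as these pieces are glued in $V_\Q$. So the $O$ are dagger affinoids in $V_\Q$, and they form a basis of neighbourhoods of $z$ in the tube. By (F1), the stalks at $z$ of the derived direct images of $\cf$ and $\widehat\cf$ are $\varinjlim\cf(O)$ and $\varinjlim\widehat\cf(O)$. These agree, since a rigid section on $O$ is overconvergent on any $O'$ contained in the interior of $O$ in $U_F^\an$.
\end{proof}

\subsection{Frames}\label{subsec:frames}

Let $G$ be the split torus $\{(g_j)\in\Gm^\Sigma\mid\prod_{j\in\Upsilon}g_j=1\}$. Systems $(x_j)_{j\in\Sigma}$ of local equations of the $E_j$ with $\prod_{j\in\Upsilon}x_j=\pi$ form a $G$-torsor $\widetilde X\to\ovx$. It has a tautological equivariant map $\widetilde X\to\A^\Sigma$.

\begin{definition}
A \emph{frame} consists of a smooth $W$-scheme $Q$ of finite type with affine diagonal, a $G$-torsor $\widetilde Q\to Q$, an equivariant closed $W$-immersion $\widetilde X\hookrightarrow\widetilde Q$, and a Frobenius lift $\phi$ on $\widetilde Q$ over $\sigma$ with $\phi(gq)=g^p\phi(q)$. Morphisms of frames are equivariant $W$-morphisms which respect $\phi$ and the immersions.
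\end{definition}

\begin{proposition}\label{prop:frame}
Frames exist, and any two frames have a product.
\end{proposition}

\begin{proof}
A regular separated noetherian scheme has an ample family of line bundles \cite[II, 2.2.7.1]{SGA6}. Thus there are sections $f_1,\dots,f_b$ of line bundles on $\ovx$ whose non-vanishing loci are affine and cover $\ovx$. Let $X'$ be the fibre product over $\ovx$ of $\widetilde X$ and the $\Gm$-torsors of these line bundles. It is a torsor under $G'=G\times\Gm^b$. Each $f_i$ is a homogeneous function on $X'$, and its non-vanishing locus is affine with finitely generated ring $\co(X')[1/f_i]$. Extend the list to homogeneous functions $f_1,\dots,f_n$ such that, for each $i\leqslant b$, they and $1/f_i$ generate this $W$-algebra. Let $G'$ act on $\A^n_W$ with the weights of $f_1,\dots,f_n$. We obtain an equivariant closed immersion
\[X'\hookrightarrow\bigcup_{i\leqslant b}\{z_i\neq0\}\subset\A^n_W.\]

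Let $Q'$ be the open part of this union where the stabilizer is trivial, that is, where the weights of the non-vanishing coordinates generate the character group of $G'$. It contains $X'$. It is the union of those opens $Q'_A=\{z_a\neq0\text{ for }a\in A\}$ which it contains, and these are stable under intersection. On $Q'_A$, Laurent monomials whose weights form a basis of the character group define an equivariant map to $G'$. Hence $Q'_A$ is a trivial $G'$-torsor over a smooth affine scheme. These affine schemes glue to a smooth scheme $Q=Q'/G'$ with affine diagonal. Put $\widetilde Q=Q'/\Gm^b$. The closed immersion $X'\hookrightarrow Q'$ and the Frobenius lift $z_a\mapsto z_a^p$ descend and give a frame.

The product of two frames is $\widetilde Q_1\times_W\widetilde Q_2$ with the diagonal action; its quotient by $G$ is a $G$-torsor over $Q_1\times_WQ_2$. The diagonal immersion of $\widetilde X$ is closed because $\widetilde X$ is separated.
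\end{proof}

Fix a frame and set
\[Z=(\widetilde Q\times\A^\Sigma)/G\ \subset\ \ovz=\bigl(\widetilde Q\times(\PP^1)^\Upsilon\times\A^{\Sigma\setminus\Upsilon}\bigr)/G.\]
A local trivialization of $\widetilde Q$ gives fibre coordinates $x_j$. We endow $\ovz$ with the log structure of the divisors $x_j=0$ and $x_j=\infty$. The product $t=\prod_{j\in\Upsilon}x_j$ is a global function on $Z$. The lift $\phi$ and the maps $x_j\mapsto x_j^p$ define a Frobenius lift on the log scheme $\ovz$ which sends $t$ to $t^p$.

Over $\ovx\subset Q$, the bundle $Z$ is the total space of $\bigoplus_j\co(E_j)$. The section $(s_j)$ is an exact closed immersion $\ovx\hookrightarrow Z$, under which $t$ becomes $\pi$. We put
\[Z^0=\{t=0\}\subset Z,\qquad Z_J=\{x_j=0\text{ for }j\in J\}\subset Z^0.\]

\begin{lemma}\label{lem:local}
Near a point $y\in Y$ there are functions $g=(g_1,\dots,g_d)$ on $Z$ and equations $x_j$ of the logarithmic divisors through $y$ with the following properties. The product of the $x_j$ with $j\in\Upsilon$ is $t$, the map $(x,g)$ to affine space over $W$ is smooth, and $\ovx=\{g=0\}\otimes_{W[t]}\so_K$. In particular $Z$ is flat over $W[t,g]$, and $\{t=g=0\}$ is a log smooth lift of $Y$ to $W^0$.
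\end{lemma}

\begin{proof}
Take the fibre coordinates which vanish at $y$, and multiply one by a unit to get the first property. Near $y$, both $Z\otimes_{W[t]}\so_K$ and its closed subscheme $\ovx$ are smooth over $W[x]\otimes_{W[t]}\so_K$. So $\ovx$ is cut out by functions with independent relative differentials. Lift them to $Z$.
\end{proof}

\subsection{The complexes attached to a frame}

Let $\widetilde\omega$ be the log de Rham complex of $\ovz$ over $W$ with trivial log structure. The form $\epsilon=d\log t$ is locally part of a basis of $\widetilde\omega^1$. Put $\omega=\widetilde\omega/\epsilon\wedge\widetilde\omega$. On $Z^0$ and $Z_J$, the same letters denote the tensor products with the structure sheaf. Let $\omega_{\ovx}$ be the log de Rham complex of $\ovx$ over $\so_K^\pi$.

Let $\cd_0$ be the $p$-completed divided power envelope of $Y$ in $Z^0$, and $\cd_R$ that of $\ovx\otimes\mathbb{Z}/p$ in $Z\otimes_{W[t]}R$. Let $\cd_\pi$ be the $p$-adic completion of $\co_{\ovx}$. By Lemma~\ref{lem:local} and flat base change, we have locally
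\begin{equation}\label{eq:PD}
\cd_0=(\co_Z\otimes_{W[t,g]}W\langle g\rangle)^\wedge,\qquad
\cd_R=(\co_Z\otimes_{W[t,g]}R\langle g\rangle)^\wedge,
\end{equation}
where $\langle g\rangle$ denotes divided power variables. So these sheaves on $Y$ are $p$-torsion free. By (F3), the complexes
\begin{align*}
B_0&=\RG(\tube{Y}_{Z^0},\omega),& C_0&=\RG(Y,\cd_0\otimes\omega)_\Q,\\
B_\pi&=\RG(\tube{Y}_{\ovx},\omega_{\ovx}),& C_\pi&=\RG(Y,\cd_\pi\otimes\omega_{\ovx})_\Q,\\
&& C_R&=\RG(Y,\cd_R\otimes\omega)_\Q
\end{align*}
are the log rigid complexes over $W^0$ and $\so_K^\pi$, and the rational log crystalline complexes over $W^0$, $\so_K^\pi$ and $R$. The lift $\phi$ induces $\varphi$ on $B_0$, $C_0$ and $C_R$.

We recall the construction of Kim and Hain \cite{KH}, in the completed form of \cite{EY}. Let $\widetilde A$ be $\widetilde\omega$ with coefficients in the dagger or rigid functions on $\tube{Y}_{Z^0}$, or in $\cd_0[1/p]$. With $A=\widetilde A/\epsilon\widetilde A$, the sequence
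\begin{equation}\label{eq:ses}
0\to A[-1]\xrightarrow{\ \epsilon\ }\widetilde A\to A\to0
\end{equation}
is exact on sections over small opens. Let $\widetilde A\uu$ be the dg algebra of series $\sum_{i\geqslant0}a_iu^i/i!$, with $du=\epsilon$, $\varphi(u)=pu$, and the derivation $N=\partial/\partial u$. Let $\ev\colon\widetilde A\uu\to A$ send a series to the class of $a_0$.

\begin{lemma}\label{lem:KH}
The map $\ev$ is a quasi-isomorphism. Compatibly with $\varphi$, it carries $N$ to the connecting morphism of \eqref{eq:ses}, up to the sign convention for the latter.
\end{lemma}

\begin{proof}
A cocycle in the kernel satisfies $a_0\in\epsilon\widetilde A$ and $da_i+\epsilon a_{i+1}=0$. We solve $db_i+\epsilon b_{i+1}=a_i$ inductively, starting with $b_0=0$ and $\epsilon b_1=a_0$. The $i$-th equation implies $\epsilon(a_{i+1}-db_{i+1})=0$, so $b_{i+2}$ exists. Thus the kernel of the surjection $\ev$ is acyclic.

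The cone of $\epsilon$ in \eqref{eq:ses} is $\widetilde A\oplus A$, with $d(a,b)=(da+\epsilon b,db)$ and $\varphi(a,b)=(\varphi a,p\varphi b)$. The connecting morphism is the inverse of $(a,b)\mapsto\bar a$ followed by $(a,b)\mapsto b$. Composed with the $\varphi$-equivariant chain map $\sum a_iu^i/i!\mapsto(a_0,\bar a_1)$, these two maps become $\ev$ and $\ev\circ N$.
\end{proof}

Put
\[H^\rig=\RG(\tube{Y}_{Z^0},\widetilde\omega\uu),\qquad H^\cris=\RG\bigl(Y,(\cd_0[1/p]\otimes\widetilde\omega)\uu\bigr).\]
With its horizontal divisor as boundary, $Z$ is strictly semistable over $W[t]$, and $\phi$ raises the equations of its divisors to $p$-th powers up to units. So $H^\rig$ is the rigid Hyodo--Kato complex $\RG^\rig_\hk(X_0,Y)$ of \cite[\S1.3.3]{EY}. The crystalline Hyodo--Kato complex is $C_0$, with monodromy the connecting morphism of \eqref{eq:ses} \cite[3.6]{HK}. By Lemma~\ref{lem:KH} it is represented by $(H^\cris,\varphi,N)$.

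We also need to remove the horizontal divisor. Results of this type go back to \cite{BC}; see also \cite[Lem.~4.4]{GK05}.

\begin{lemma}\label{lem:remove}
For $S=W^0$ or $\so_K^\pi$, the restriction $\RG_\rig(Y/S)\to\RG_\rig(X_0/S)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The assertion is local on $Y$, and we may remove one horizontal component at a time. By Lemma~\ref{lem:local} we may use an affine log smooth lift $V$ with a strict \'etale map to a product $T\times\A^1$ over $S$. Here the logarithmic coordinate $x$ of $\A^1$ cuts out a lift $V'$ of the component. The scheme $V\times_TV'$ is \'etale over both $V$ and $V'\times\A^1$, and contains $V'$ diagonally. By (F2), the part $|x|<1$ of $V_\Q$ is the product of $V'_\Q$ with the open unit disc, compatibly with logarithmic forms.

Let $\rho<1$. By Lemma~\ref{lem:euler} for $x\partial_x$, restriction of forms from $\{|x|\leqslant\rho\}$ to $\{|x|=\rho\}$ is a quasi-isomorphism. By Mayer--Vietoris, so is restriction from $V_\Q$ to $\{|x|\geqslant\rho\}$. All these spaces are affinoid, and the colimit as $\rho\to1$ of the forms on $\{|x|\geqslant\rho\}$ is the complex of overconvergent forms on $\{|x|=1\}$.
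\end{proof}

\section{Frobenius and the two Hyodo--Kato maps}\label{sec:HK}

In this section we place Gro\ss e-Kl\"onne's construction inside $\ovz$, where it inherits a Frobenius. We then recall how Frobenius determines the crystalline map.

\subsection{The rigid map}

For $I\subset J\subset\Upsilon$ with $J\neq\emptyset$, let $P_J^I\subset\ovz$ be the closed subscheme which lies over $M_J\subset Q$ and is given by $x_j=s_j$ for all $j\in\Sigma\setminus I$. Put $V_J^I=P_J^I\cap Z$.

Thus $V_J^I$ is the total space of $\bigoplus_{j\in I}\co(E_j)|_{M_J}$, and $P_J^I$ is its compactification by projective lines. On $P_J^J$ the induced log structure is that of the zero and infinity sections and the divisors $E_j$ for $j\notin J$. On $V_J^J$ we have $t=\prod_{j\in J}x_j\prod_{j\in\Upsilon\setminus J}s_j$. These are precisely the log schemes with boundary of \cite[\S2]{GK05} and \cite[\S2.1]{EY}. Taking disjoint unions over the chains $\emptyset\neq J_0\subset\dots\subset J_m\subset\Upsilon$, repetitions allowed, we get simplicial schemes
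\[P_m=\coprod P^{J_0}_{J_m},\qquad V_m=\coprod V^{J_0}_{J_m},\qquad M_m=\coprod M_{J_m},\qquad Z_m=\coprod Z_{J_m}.\]
On each summand their structure maps are inclusions of subschemes of $\ovz$. The rigid Hyodo--Kato map $\iota^\rig_\pi$ is defined in \cite[\S2.1]{EY} as the zigzag
\begin{equation}\label{eq:GK}
B_0\to\RG_\rig(M_\bullet/W^0)\leftarrow\RG_\rig((V_\bullet,P_\bullet)/\ct)\to\RG_\rig(M_\bullet/\so_K^\pi)\leftarrow B_\pi,
\end{equation}
whose inner arrows specialize $t$ to $0$ and $\pi$ and restrict to $M_\bullet$.

The coordinates $x_j^{\pm1}$ give smooth charts of $\ovz$ in which $t$ is a primitive Laurent monomial and $Z$ is the locus where its denominator is invertible. Hence $(Z,\ovz)$ is a strongly smooth ambient space in the sense of \cite[\S1.1]{EY}, with relative de Rham complex $\omega$. By (F3), the three inner terms of \eqref{eq:GK} are the log de Rham cohomologies of $\tube{M_\bullet}_{Z^0}$, $\tube{P_\bullet}_{\ovz}$ and $\tube{M_\bullet}_{\ovx}$, and all four arrows are restrictions of forms. Now put
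\[P=\bigcup_JP_J^J\supset Y,\qquad B_P=\RG(\tube{P}_{\ovz},\omega).\]
Restriction gives algebra maps $i_0^*\colon B_P\to B_0$ and $i_\pi^*\colon B_P\to B_\pi$. A Frobenius lift preserves every tube, so $\varphi$ acts on $B_P$ and commutes with $i_0^*$.

\begin{proposition}\label{prop:GK}
The map $i_0^*\colon B_P\to B_0$ and the two backward arrows of \eqref{eq:GK} are quasi-isomorphisms, and $\iota^\rig_\pi=i_\pi^*\circ(i_0^*)^{-1}$.
\end{proposition}

\begin{proof}
\emph{Descent.} We have $P_{J_m}^{J_0}=\bigcap_lP_{J_l}^{J_l}$. For a point $v\in P$ over $y\in Y$, the poset of those $J$ with $v\in P_J^J$ has the greatest element $\{j\in\Upsilon\mid y\in E_j\}$, so its nerve is contractible. Therefore, on the Berkovich space of $\tube{P}_{\ovz}$, the constant sheaves $\mathbb{Z}$ on the open sets $\tube{P_{J_m}^{J_0}}_{\ovz}$, extended by zero, form a resolution of $\mathbb{Z}$. Hence
\[B_P\xrightarrow{\ \sim\ }\RG(\tube{P_\bullet}_{\ovz},\omega).\]
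The same argument for $M_\bullet\to Y$ shows that the outer arrows of \eqref{eq:GK} are quasi-isomorphisms. Since restrictions commute with one another, it remains to show that $i_0^*$ is a quasi-isomorphism.

The complex $\co_{Z_\bullet}$ is a resolution of $\co_{Z^0}$. Indeed, a monomial $x^\nu$ in the fibre coordinates survives on $Z_J$ if and only if $J\subset\{j\in\Upsilon\mid\nu_j=0\}$. The poset of such $J\neq\emptyset$ is empty if $t$ divides $x^\nu$, and has a greatest element otherwise. Tensoring with $\omega$ and passing to tubes, we obtain $B_0\xrightarrow{\sim}\RG(\tube{M_\bullet}_{Z_\bullet},\omega)$. So it suffices to prove that restriction to the zero section
\begin{equation}\label{eq:zero}
\RG(\tube{P_J^I}_{\ovz},\omega)\to\RG(\tube{M_J}_{Z_J},\omega)
\end{equation}
is a quasi-isomorphism for $\emptyset\neq I\subset J$.

\emph{Local computation} (compare \cite[\S4]{GK05}). Forgetting the coordinates $(x_j)_{j\in J}$ projects the first tube in \eqref{eq:zero} onto the second. The preimage of a small affinoid $U$ is $U\times(\PP^1)^I\times D^{J\setminus I}$, where $D$ is the open unit disc. It is enough to treat these preimages. By taking a homotopy limit, we may also replace $D$ by a closed dagger disc of radius $\rho<1$.

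The sheaves $\omega^q$ are free here, since $d\log x$ generates the logarithmic differentials of $(\PP^1,\{0,\infty\})$. Moreover $\RG(U'\times\PP^1,\co)=\co(U')$ for a dagger affinoid $U'$, by Laurent expansion on the two standard charts. So setting $x_i=0$ for all $i\in I$ is a quasi-isomorphism. Now fix $i\in I$, and let $j\in J\setminus I$. The logarithmic vector field $x_j\partial_{x_j}-x_i\partial_{x_i}$ contracts $\epsilon$ to zero, so contraction with it acts on $\omega$. Modulo $x_i$, its Lie derivative multiplies the terms of degree $n$ in $x_j$ by $n$. By Lemma~\ref{lem:euler}, setting $x_j=0$ is a quasi-isomorphism. Doing this for each $j$ proves that \eqref{eq:zero} is one.
\end{proof}

\subsection{The crystalline map}

Specializing $t$ gives algebra maps $i_0^*\colon C_R\to C_0$ and $i_\pi^*\colon C_R\to C_\pi$. The crystalline Hyodo--Kato map is $\iota_\pi^\cris=i_\pi^*\circ s_\pi$, where $s_\pi$ is the $F$-linear section of $i_0^*$ which commutes with $\varphi$. As we shall form homotopy limits, we need its uniqueness with homotopies included. This is Dwork's trick, as in \cite[\S5]{HK}, \cite[\S1]{Bei} and \cite[Prop.~3.8]{NN}. Let $\mathscr{D}_\varphi$ be the derived $\infty$-category of $F$-vector spaces with a $\sigma$-semilinear endomorphism.

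\begin{lemma}\label{lem:dwork}
The space of sections of $i_0^*\colon C_R\to C_0$ is contractible, both in $\mathscr{D}_\varphi$ and in algebras in $\mathscr{D}_\varphi$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak{a}=\ker(R\to W)$ is topologically spanned by the $t^j/\lfloor j/e\rfloor!$ with $j\geqslant1$. Put $m_n=\lfloor(p^n-1)/e\rfloor$. The quotient $\lfloor jp^n/e\rfloor!/\lfloor j/e\rfloor!$ is a product of at least $m_n$ consecutive integers, so $\sigma^n(\mathfrak{a})\subset m_n!\,\mathfrak{a}$. By \eqref{eq:PD}, on small affines $\cd_R\to\cd_0$ is surjective, with kernel the closure of $\mathfrak{a}\cd_R$. The alternating \v{C}ech complex of a finite cover of $Y$ by such affines thus represents the fibre $L^\bullet$ of $i_0^*$ by a bounded complex of Banach spaces on which $\|\varphi^n\|\leqslant|m_n!|$. Note that $|m_n!|^{1/n}\to0$.

Call $E\in\mathscr{D}_\varphi$ finite if its total cohomology is finite-dimensional with bijective $\varphi$. We claim that $\mathrm{RHom}_\varphi(E,L^\bullet)=0$ for finite $E$. By d\'evissage, let $E$ be in degree zero and replace $L^\bullet$ by one term $L^q$. Then $\mathrm{RHom}_\varphi(E,L^q)$ is the fibre of $f\mapsto f-\varphi f\varphi^{-1}$ on $\mathrm{Hom}_F(E,L^q)$. This map has the inverse $f\mapsto\sum_{n\geqslant0}\varphi^nf\varphi^{-n}$, which converges because $\|\varphi^{-n}\|$ grows at most exponentially on $E$.

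By (F4) we may take $E=C_0$, which proves the first assertion. The bar resolution writes the algebra $C_0$ as a colimit of free algebras on direct sums of finite objects. Hence $i_0^*$ also induces an equivalence on the spaces of algebra maps out of $C_0$.
\end{proof}

\section{The two syntomic complexes}\label{sec:syn}

We recall the definitions of \cite[\S3]{EY} in a form which covers both cases. Let $\fil^r=\RG(\ovx_K,\omega_{\ovx_K}^{\geqslant r})$ be the Hodge filtration on Deligne's de Rham complex of $X_K$.

\begin{definition}
A \emph{Hodge datum} is a diagram of algebras $H\xrightarrow{a}C\xleftarrow{b}\fil^0$, where $H$ carries an endomorphism $\varphi$ and a derivation $N$ with $N\varphi=p\varphi N$. Its $r$-th \emph{syntomic complex} is
\[\bigl[\,H^{\varphi=p^r,N=0}\oplus\fil^r\xrightarrow{\ a-b\ }C\,\bigr],\]
where
\[H^{\varphi=p^r,N=0}=\bigl[\,[H\xrightarrow{1-\varphi/p^r}H]\xrightarrow{\ N\ }[H\xrightarrow{1-\varphi/p^{r-1}}H]\,\bigr].\]
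\end{definition}

The cup product is induced on this homotopy limit by the products of its terms. On cocycles it is given by Besser's formula \cite[\S3.2]{EY}, which involves only these products, $\varphi$, $a$ and $b$. An equivalence of Hodge data therefore induces quasi-isomorphisms of syntomic complexes which respect cup products. Multiplying $N$ by a non-zero rational number does not change its fibre, so the sign of $N$ and the customary factor $e^{-1}$ are immaterial.

The complexes $\RG^\rig_\syn((X,\ovx),r,\pi)$ and $\RG^\cris_\syn(\ovx,r,\pi)$ are the syntomic complexes of the Hodge data
\begin{gather}
H^\rig\xrightarrow{\ \mathrm{res}\,\circ\,\iota_\pi^\rig\circ\,\ev\ }\RG_\rig(X_0/\so_K^\pi)\xleftarrow{\ \mathrm{sp}\ }\fil^0,\label{eq:rig}\\
H^\cris\xrightarrow{\ \iota_\pi^\cris\circ\,\ev\ }C_\pi\xleftarrow{\ \gamma\ }\fil^0.\label{eq:cr}
\end{gather}
Here $\mathrm{res}$ is the restriction of Lemma~\ref{lem:remove}. The maps $\mathrm{sp}$ and $\gamma$ pull algebraic forms back to $X_\Q$ and to the $p$-adic completion of $\ovx$. Thus $\mathrm{sp}=\mathrm{res}\circ\overline{\mathrm{sp}}$, where $\overline{\mathrm{sp}}\colon\fil^0\to B_\pi$ is pull-back to $\ovx_\Q$. The complex $\RG^\rig_\syn(X,r,\pi)$ is defined like the rigid one, with $X_0$ in place of $Y$ throughout.

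\section{The comparison theorem}\label{sec:comp}

We can now state the result.

\begin{theorem}\label{thm:main}
Let $(X,\ovx)$ be a proper strictly semistable $\so_K^\pi$-log scheme with boundary. The Hodge data \eqref{eq:rig} and \eqref{eq:cr} are canonically equivalent. In particular, there are canonical quasi-isomorphisms
\[\RG^\rig_\syn((X,\ovx),r,\pi)\cong\RG^\cris_\syn(\ovx,r,\pi)\qquad(r\geqslant0),\]
and they respect cup products.
\end{theorem}

\begin{corollary}\label{cor:NN}
For $r\geqslant0$, the complex $\RG^\rig_\syn(X,r,\pi)$ is canonically quasi-isomorphic to the syntomic complex $\RG_\syn^{\mathrm{NN}}(X_K,r)$ of Nekov\'a\v{r} and Nizio\l, compatibly with cup products.
\end{corollary}

We first compare the individual complexes, and then the maps between them.

\subsection{From tubes to divided power envelopes}

The following construction is Berthelot's \cite[\S1]{Ber}. Let $(V,\cd)$ be one of $(Z^0,\cd_0)$, $(Z,\cd_R)$ and $(\ovx,\cd_\pi)$, and let $\tau\colon\tube{Y}_V\to Y$ be the specialization map. There is a unique continuous homomorphism of $\co_V$-algebras
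\begin{equation}\label{eq:expand}
\tau_*\widehat\co\to\cd[1/p].
\end{equation}
For $V=\ovx$ it is the identity. In the other cases, work on an affine open $U\subset V$ on which Lemma~\ref{lem:local} applies. The tube is the locus $|t|<1$, $|g_i|<1$. The elements $t^{ep}/p$ and $g_i^p/p$ lie in $\cd(U)$. Hence the map from $\co(U)$ to the Banach algebra $\cd(U)[1/p]$ extends to the functions on the Weierstrass domain $\{|t^{ep}|\leqslant|p|,\ |g_i^p|\leqslant|p|\}$, which lies in the tube. Uniqueness holds because $\co(U)[1/p]$ is dense in the functions on the tube.

By the same density, the maps \eqref{eq:expand} glue, and they commute with $d$, with $\phi$ where it acts, and with restriction from $Z$ to $Z^0$ and $\ovx$. With $\omega_{\ovx}$ in place of $\omega$ in the third case, we obtain algebra maps
\begin{equation}\label{eq:c}
\RG(\tube{Y}_V,\omega)\to\RG(\tube{Y}_V,\widehat\omega)\xleftarrow{\ \sim\ }\RG(Y,\tau_*\widehat\omega)\to\RG(Y,\cd\otimes\omega)_\Q,
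\end{equation}
where the middle arrow is a quasi-isomorphism by (F1). For $Z^0$ and $\ovx$ we call the composites $c_0\colon B_0\to C_0$ and $c_\pi\colon B_\pi\to C_\pi$. For $Z$ we precompose with restriction from $\tube{P}_{\ovz}$ to $\tube{Y}_Z$, and get $c_P\colon B_P\to C_R$.

\begin{proposition}\label{prop:c}
The maps $c_0$ and $c_\pi$ are quasi-isomorphisms. Moreover $c_0$ lifts along $\ev$ to a quasi-isomorphism of algebras $c_\hk\colon H^\rig\to H^\cris$ which commutes with $\varphi$ and $N$.
\end{proposition}

\begin{proof}
The first arrow of \eqref{eq:c} is a quasi-isomorphism by Lemma~\ref{lem:oc}, applied in each degree of the de Rham complex. For $V=\ovx$ the last arrow is the identity. For $V=Z^0$ we check it locally on $Y$. By the two Poincar\'e lemmas in the variables $g$, restriction to the lift $\{t=g=0\}$ of Lemma~\ref{lem:local} is a quasi-isomorphism on its source and on its target. For that lift, the map \eqref{eq:expand} is again the identity.

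Now form the zigzag \eqref{eq:c} for $Z^0$ with the complexes $\widetilde A\uu$. Its arrows respect products, $\varphi$ and $N$. By Lemma~\ref{lem:KH}, whose proof applies also after $\tau_*$, the map $\ev$ takes it quasi-isomorphically to the original zigzag, term by term. This gives $c_\hk$.
\end{proof}

\subsection{Compatibility of the Hodge data}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The compatibilities of \eqref{eq:expand} give a commutative diagram of algebras
\[\xymatrix{
H^\rig\ar[r]^{\ev}\ar[d]_{c_\hk}^{\wr}&B_0\ar[d]_{c_0}^{\wr}&B_P\ar[l]_{i_0^*}^{\sim}\ar[r]^{i_\pi^*}\ar[d]_{c_P}&B_\pi\ar[d]_{c_\pi}^{\wr}&\fil^0\ar[l]_{\overline{\mathrm{sp}}}\ar@{=}[d]\\
H^\cris\ar[r]^{\ev}&C_0&C_R\ar[l]_{i_0^*}\ar[r]^{i_\pi^*}&C_\pi&\fil^0.\ar[l]_{\gamma}
}\]
Its two left squares are $\varphi$-equivariant. The marked arrows are quasi-isomorphisms by Propositions~\ref{prop:GK} and~\ref{prop:c}. The second square therefore exhibits $c_P\circ(i_0^*)^{-1}\circ c_0^{-1}$ as a section of $C_R\to C_0$ in algebras in $\mathscr{D}_\varphi$. By Lemma~\ref{lem:dwork}, it is canonically homotopic to $s_\pi$. The third square and Proposition~\ref{prop:GK} now give a canonical homotopy of algebra maps
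\[c_\pi\circ\iota_\pi^\rig\simeq\iota_\pi^\cris\circ c_0.\]
So $c_\hk$ and $c_\pi$ define an equivalence from the Hodge datum of the top row to \eqref{eq:cr}. By Lemma~\ref{lem:remove}, the map $\mathrm{res}$ defines an equivalence from the same datum to \eqref{eq:rig}.

The only choice made was that of a frame. A morphism of frames induces a morphism of the schemes $\ovz$ which respects $t$ and $\phi$ and is the identity on $\ovx$ and on each $P_J^I$. It thus induces a map of the whole diagram, and of \eqref{eq:GK}, which on each term is the change of embedding in (F3). By Proposition~\ref{prop:frame} the category of frames is non-empty and has binary products, so its nerve is contractible. Hence the equivalence does not depend on the frame. Passing to syntomic complexes proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:NN}]
Removing the horizontal divisors from $\ovz$ maps \eqref{eq:rig} to the Hodge datum which defines $\RG^\rig_\syn(X,r,\pi)$; the proof of Proposition~\ref{prop:GK} applies unchanged to this open part. The map is an equivalence by Lemmas~\ref{lem:KH} and~\ref{lem:remove}. It remains to combine Theorem~\ref{thm:main} with the multiplicative quasi-isomorphism $\RG_\syn^{\mathrm{NN}}(X_K,r)\cong\RG_\syn^\cris(\ovx,r,\pi)$ of \cite[Props.~3.8, 3.18 and proof of Prop.~5.2]{NN}.
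\end{proof}

\end{document}
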